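\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lat}{\mathcal L}
\newcommand{\Con}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{An algebraic Gleason theorem for rational and real quantum logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gleason's theorem is shown to hold over the rational numbers in every dimension $n \geq 4$ and to fail in dimension three. The proof uses neither positivity nor continuity. The same method shows that for $n \geq 4$, every measure on the subspaces of $\RR^n$ with values in any abelian group is an additive function of the projection matrix. This determines the universal group of that lattice. The corresponding statement over the complex numbers is false. The main tool is a completeness theorem for a noncommutative calculus of measurement sequences.
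\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Gleason's theorem \cite{Gleason} recovers the probabilities of quantum theory from its logic. The propositions about a quantum system are the closed subspaces of a Hilbert space \cite{BvN}, and a state assigns probabilities to these propositions additively on orthogonal subspaces. In every finite dimension greater than two, the theorem asserts that each state is of the form $A \mapsto \tr(T[A])$, where $T$ is a density matrix and $[A]$ is the projection onto $A$.

The hypothesis and the conclusion are both essentially algebraic, but the standard proofs are analytic \cite{Gleason}\cite{CKM}\cite{RB}. They choose a line on which the state is nearly extremal, and they compare it with other lines by constructions that require square roots. Thus, they use both the real scalars of the space and the boundedness of the state. Each of these two ingredients raises a question.

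The first question is whether the theorem holds over the rational numbers. It is motivated by the finite precision with which a measurement can be specified. Meyer \cite{Meyer}, using a coloring of Godsil and Zaks \cite{GZ}, observed that the lines spanned by rational \emph{unit} vectors in $\RR^3$ carry a two-valued state. Those lines do not generate a logic of their own, since the normal to two of them is generally not of the same kind. The rational logic is the lattice of all subspaces of $\QQ^n$, and here there are Kochen--Specker configurations with integer coordinates \cite{Peres}. Such configurations exclude two-valued states, but they do not describe the remaining states. Hrushovski and Pitowsky \cite{HP} obtained finite configurations of real lines that force Gleason's formula approximately. Exact results over the rationals are known for larger systems of propositions, namely for effects \cite{CFMR} and for idempotents that need not be symmetric \cite{Mushtari}.

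The second question is what remains of the theorem without boundedness. In infinite dimension, a completely additive real-valued measure is automatically bounded \cite{DS}. In finite dimension, composing $A \mapsto \tr(T[A])$ with a discontinuous additive function yields unbounded measures; see \cite{Dvurecenskij}. To classify the measures with values in all abelian groups is to compute the \emph{universal group} of the lattice \cite{FB}, which is generated by the subspaces subject to the equations of additivity. Navara and Pt\'ak \cite{NP} showed that every $\ZZ/2\ZZ$-valued measure on the subspaces of $\RR^n$ is a multiple of the dimension when $n \geq 5$, and Vor\'a\v{c}ek and Navara \cite{VN} reached $n = 3$. Harding, Jager, and Smith \cite{HJS} showed that the universal group is divisible in infinite dimension. To our knowledge, neither the states on the subspaces of $\QQ^n$ nor the universal group of the subspaces of $\RR^n$ has been determined for any $n \geq 3$.

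This paper determines both for all $n \geq 4$. We use the following terms.

\begin{definition}\label{1.1}
Let $K$ be a formally real field, let $\Lat(K^n)$ be the lattice of subspaces of $K^n$ with the dot product, and let $M$ be an abelian group.
\begin{enumerate}
\item A \emph{measure} is a function $\mu \colon \Lat(K^n) \to M$ such that $\mu(A + B) = \mu(A) + \mu(B)$ whenever $A \perp B$.
\item A \emph{state} is a nonnegative real-valued measure such that $\mu(K^n) = 1$.
\item A measure is \emph{linear} if $\sum_k n_k [A_k] = 0$ implies $\sum_k n_k \mu(A_k) = 0$ for all finite families of integers $n_k$ and subspaces $A_k$.
\end{enumerate}
\end{definition}

\noindent Thus, a measure is linear if and only if it extends to a homomorphism on the additive group that is generated by the projection matrices.

\begin{result}[rational scalars]\label{R1}
Let $n \geq 4$. For every real-valued measure $\mu$ on $\Lat(\QQ^n)$, there is a unique real symmetric matrix $T$ such that $\mu(A) = \tr(T[A])$ for all $A$. The measure is a state if and only if $T$ is a density matrix. In contrast, $\Lat(\QQ^3)$ has a state that is not of this form.
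\end{result}

\noindent The answer to the first question is therefore that the threshold moves from three to four. Above that threshold, the rational theorem is stronger than the real one, because the measure is not assumed to be bounded.

\begin{result}[real scalars]\label{R2}
Let $n \geq 4$. Every measure on $\Lat(\RR^n)$ with values in any abelian group is linear. The universal group of $\Lat(\RR^n)$ is the group of real symmetric $n \times n$ matrices with integer trace.
\end{result}

\noindent In particular, the only unbounded measures are the evident ones. Furthermore, each integer relation among real projections is an \emph{exact} consequence of finitely many equations of additivity. Gleason's theorem for $\RR^n$ with $n \geq 4$ follows because a bounded additive function is real-linear. One might expect that the complex case is the same, but it is not:

\begin{result}[complex scalars]\label{R3}
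For each $n \geq 2$, there is a real-valued measure on the subspaces of $\CC^n$ that is not linear.
\end{result}

Our method has a parallel in the work of Kornell \cite{Kornell}. In his deductive system for orthomodular logic, the assumptions of a sequent form a sequence, which stands for a succession of measurements and hence for a product of projections. The usual rules are retained, except that two assumptions may be exchanged only if they are compatible, and the system is complete for its semantics. We too treat sequences of measurements, but we also form sums of them. Our rules are equations in a ring.

\begin{definition}\label{1.2}
Let $G = \mathrm{SO}_3(K)$. For each line $a$ in $K^3$, let $s_a = 2[a] - 1 \in G$ be the half-turn about $a$.
\begin{enumerate}
\item A \emph{frame sum} is an element $1 + s_a + s_b + s_c$ of the group ring, where $a$, $b$, and $c$ are pairwise orthogonal lines.
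\item The \emph{ring of contexts} $\Con$ is the quotient of $\ZZ[\frac12][G]$ by the ideal that is generated by the frame sums.
\item A \emph{test} is an element $p_a = \frac12(1 + s_a)$ of $\Con$, and a \emph{context} is a product of tests.
\end{enumerate}
\end{definition}

\noindent Every frame sum vanishes as a matrix. Hence, there is a ring homomorphism $\sem{\,\cdot\,} \colon \Con \to M_3(K)$ such that $\sem{g} = g$ for all $g \in G$. It takes a context $p_{a_n} \cdots p_{a_1}$ to the product $[a_n] \cdots [a_1]$, which is the semantics of \cite[App.~A]{Kornell}. The existence of this homomorphism is the soundness of the calculus.

\begin{result}[completeness]\label{R4}
For every formally real field $K$, the homomorphism $\sem{\,\cdot\,}$ is injective.
\end{result}

The calculus concerns three dimensions, and it applies to measures in four. Quaternions identify the lines of $K^4$ with the elements of $G$, and they identify the orthogonal bases with the translates of the frame sums. A measure on single propositions in $K^4$ thereby becomes an additive function on contexts in $K^3$.

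\begin{result}[four dimensions]\label{R5}
Let $K$ be a formally real field, and let $M$ be an abelian group in which doubling is bijective. Then, every measure $\Lat(K^4) \to M$ is linear.
\end{result}

Several steps adapt classical devices. The exchange law in section~\ref{S2} is proved by Gelfand's trick of reversing products. Section~\ref{S3} is a von Staudt construction over a local ring, in the manner of Klingenberg's work on homomorphisms of projective planes \cite{Klingenberg}. The state in Appendix~\ref{A} is $2$-adic, like the coloring in \cite{GZ}. The measure in Appendix~\ref{B} is Berry's curvature \cite{Berry} in the form of \cite{ASS}, with derivations of the field $\RR$ in place of partial derivatives.

This paper does not compute the universal group of $\Lat(\RR^3)$, and it gives no new proof of Gleason's theorem in that dimension. Result~\ref{R1} shows that an algebraic proof for $\RR^3$ would have to use irrational lines. We also leave open the computation of the universal group in the complex case.

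\subsection*{Conventions}

Throughout, $K$ is a formally real field, so $v \cdot v \neq 0$ for every nonzero $v \in K^n$. A \emph{line} is a one-dimensional subspace, and we often name it by a vector that spans it. A \emph{frame} in $K^n$ consists of $n$ pairwise orthogonal lines. A function on lines that has the same sum over every frame extends uniquely to a measure, since any two orthogonal bases of $A$ may be completed by the same basis of $A^\perp$. A \emph{unit vector} satisfies $u \cdot u = 1$, and $e_1, \ldots, e_n$ is the standard basis.

We use three standard theorems \cite[Ch.~IV]{Serre}. Witt's theorem states that an isometry between subspaces of $K^n$ extends to an isometry of $K^n$. The four-square theorem implies that every positive rational is a sum of four rational squares. The three-square theorem states that a positive rational $x$ is a sum of three rational squares if and only if $-x$ is not a square in $\QQ_2$.

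\section{Tests, contexts, and exchange}\label{S2}

This section derives the basic rules of the calculus. It ends with the observation that contexts that begin and end with one fixed test may be exchanged freely.

\begin{lemma}\label{2.1}
The group $G$ has the following properties:
\begin{enumerate}
\item $g s_a g^{-1} = s_{ga}$ for all $g \in G$, and $s_a s_b = s_c$ for each frame $a, b, c$;
\item if $g \in G$ fixes a line $a$ pointwise, then $g = s_b s_c$ for some lines $b, c \perp a$;
\item $G$ is generated by the half-turns;
\item if $u$, $v$, $u'$, and $v'$ are unit vectors with $u \cdot v = u' \cdot v'$, then $gu = u'$ and $gv = v'$ for some $g \in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) is immediate. For claim (2), let $b$ be any line orthogonal to $a$. Then, $s_b g$ is $-1$ on $a$, and it restricts to an isometry of the plane $a^\perp$ with determinant $-1$, that is, to a reflection. Hence $s_b g = s_c$, where $c$ is the line that this reflection fixes. Claim (3) follows because each $g \in G$ fixes a nonzero vector: $\det(g - 1) = \det(1 - g^{\mathsf T}) = -\det(g-1)$.

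For claim (4), the pairs $u, v$ and $u', v'$ have the same Gram matrix, so Witt's theorem provides an isometry with the required values. If its determinant is $-1$, then we compose it with the reflection along a line that is orthogonal to $u'$ and $v'$.
\end{proof}

By Lemma~\ref{2.1}(1), a conjugate of a frame sum is a frame sum. Hence, the ideal in Definition~\ref{1.2} is spanned over $\ZZ[\frac12]$ by the elements $g \sigma$, where $g \in G$ and $\sigma$ is a frame sum. By Lemma~\ref{2.1}(3), the ring $\Con$ is spanned over $\ZZ[\frac12]$ by the contexts, including the empty context $1$.

\begin{proposition}\label{2.2}
The following equations hold in $\Con$:
\begin{enumerate}
\item $p_a p_a = p_a$;
\item $p_a p_b = 0$ if $a \perp b$;
\item $p_a + p_b + p_c = 1$ for each frame $a, b, c$;
\item $g p_a g^{-1} = p_{ga}$ for all $g \in G$;
\item $g p_a = p_a = p_a g$ if $g \in G$ fixes $a$ pointwise.
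\end{enumerate}
\end{proposition}

\noindent The first three equations are the analogues of contraction, explosion, and excluded middle.

\begin{proof}
Equations (1) and (4) already hold in the group ring. If $a, b, c$ is a frame with frame sum $\sigma$, then $p_a p_b = \frac14 \sigma = 0$ and $p_a + p_b + p_c = 1 + \frac12 \sigma = 1$. If $b \perp a$, then $s_b p_a = (2p_b - 1)p_a = -p_a$, and similarly $p_a s_b = -p_a$. Equation (5) now follows by Lemma~\ref{2.1}(2).
\end{proof}

\begin{definition}\label{2.3}
Let $p = p_{e_1}$, and let $\Lambda = p\,\Con p$, which is a ring with unit $p$. For each unit vector $u \in K^3$, choose $g \in G$ such that $g e_1 = u$, and let $\ket u = gp$ and $\bra u = p g^{-1}$.
\end{definition}

\noindent Such an element $g$ exists by Lemma~\ref{2.1}(4), and the choice does not matter by Proposition~\ref{2.2}(5). Hence, $h \ket u = \ket{hu}$ and $\bra u h^{-1} = \bra{hu}$ for all $h \in G$. We also have that $\ket u \bra u = p_u$.

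\begin{lemma}\label{2.4}
For unit vectors $u$ and $v$, the product $\bra u \ket v \in \Lambda$ depends only on $u \cdot v$. Writing it as $\varphi(u \cdot v)$, we have that $\varphi(1) = p$, $\varphi(0) = 0$, and $\varphi(-1) = -p$.
\end{lemma}

\begin{proof}
We have that $\bra{hu}\ket{hv} = \bra u \ket v$ for all $h \in G$, so the first claim follows by Lemma~\ref{2.1}(4). Clearly $\varphi(1) = p$. If $g e_1 = e_2$, then $\varphi(0) = pgp = p\, p_{e_2}\, g = 0$. Finally, $\varphi(-1) = p\, s_{e_2}\, p = -p$.
\end{proof}

\begin{theorem}\label{2.5}
The ring $\Lambda$ is commutative. The equation $\rho(x)_{ij} = \bra{e_i} x \ket{e_j}$ defines an injective unital ring homomorphism $\rho \colon \Con \to M_3(\Lambda)$. Furthermore,
\begin{enumerate}
\item $\rho(p_a)$ is a symmetric matrix for each line $a$;
\item $\rho(g) = g$ for each signed permutation matrix $g \in G$.
\end{enumerate}
\end{theorem}

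\begin{proof}
The map $g \mapsto g^{-1}$ extends to an antiautomorphism of the group ring that fixes each frame sum. Thus, it induces an antiautomorphism of $\Con$, which fixes each test and reverses each context. It takes $\bra u \ket v$ to $\bra v \ket u$, and these two elements are equal by Lemma~\ref{2.4}. The elements $pgp = \bra{e_1}\ket{g e_1}$ span $\Lambda$ over $\ZZ[\frac12]$, so this antiautomorphism is the identity on $\Lambda$. Therefore, $\Lambda$ is commutative.

By Proposition~\ref{2.2}(3), $\sum_k \ket{e_k}\bra{e_k} = 1$. It follows that $\rho$ is multiplicative. It also follows that $x = \sum_{i,j} \ket{e_i} \rho(x)_{ij} \bra{e_j}$, so $\rho$ is injective. For each $g \in G$, we have that $\rho(g)_{ij} = \varphi(e_i \cdot g e_j) = \varphi(g_{ij})$. This implies claim (2) by Lemma~\ref{2.4}, and in particular, $\rho(1) = 1$. It implies claim (1) because $s_a$ is a symmetric matrix.
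\end{proof}

\section{Rank, valuation, and completeness}\label{S3}

This section proves Result~\ref{R4} by localization. Until Theorem~\ref{3.4}, we fix a maximal ideal of $\Lambda$, and we let $R$ be the localization of $\Lambda$ at that ideal. Let $\rho_R \colon \Con \to M_3(R)$ be the homomorphism that is induced by $\rho$, and let $P_a = \rho_R(p_a)$. The image of an idempotent matrix over a local ring is a free module, and its rank is additive on orthogonal idempotents.

\begin{lemma}\label{3.1}
For each line $a$, the idempotent $P_a$ has rank one.
\end{lemma}

\begin{proof}
Let $r(a)$ be the rank of $P_a$. By Proposition~\ref{2.2}, the function $r$ is invariant under $G$, and its sum over each frame is three. By Theorem~\ref{2.5}(2), $P_{e_i}$ is the $i$-th diagonal matrix unit, so $r(e_i) = 1$. If $b \perp e_i$ and $t \in G$ is a quarter-turn about $e_i$, then $e_i, b, tb$ is a frame. Thus, $1 + 2r(b) = 3$, and $r(b) = 1$.

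Let $a$ be any line. For each $i$, choose a line $b_i$ that is orthogonal to both $a$ and $e_i$. Then, $1 - P_a - P_{b_i}$ is an idempotent of rank $2 - r(a)$, so $r(a) \leq 2$. Suppose that $r(a) = 2$. Then, $1 - P_a = P_{b_i}$, and hence $(1 - P_a)P_{e_i} = 0$, for each $i$. Summing over $i$, we find that $P_a = 1$, which contradicts $r(a) = 2$. Therefore, $r(a) \leq 1$ for all $a$. Every line belongs to a frame, so $r(a) = 1$ for all $a$.
\end{proof}

For each line $a$, let $\hat a \in R^3$ be a generator of the image of $P_a$. This vector is unique up to multiplication by a unit, and at least one of its coordinates is a unit. Equations that specify $\hat a$ are understood up to such a multiple.

\begin{lemma}\label{3.2}
For all lines $a$ and $b$,
\begin{enumerate}
\item $\hat a \cdot \hat a$ is a unit, and $P_a = (\hat a \cdot \hat a)^{-1} \hat a \hat a^{\mathsf T}$;
\item $\hat a \cdot \hat b = 0$ if $a \perp b$;
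\item $\widehat{ga} = g \hat a$ for each signed permutation matrix $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have that $P_a = \hat a w^{\mathsf T}$ for some $w \in R^3$ with $w \cdot \hat a = 1$. By Theorem~\ref{2.5}(1), we also have that $P_a = w \hat a^{\mathsf T}$. Hence $\hat a = P_a \hat a = (\hat a \cdot \hat a) w$, and claim (1) follows because $\hat a$ has a unit coordinate. If $a \perp b$, then $\hat a \cdot \hat b = (P_a \hat a) \cdot (P_b \hat b) = \hat a \cdot (P_a P_b \hat b) = 0$. Claim (3) follows by Proposition~\ref{2.2}(4) and Theorem~\ref{2.5}(2) because either $g$ or $-g$ is in $G$.
\end{proof}

If $a = (1, x, 0)$, then the third coordinate of $\hat a$ is zero because $a \perp e_3$. Let $\OO$ be the set of all $x \in K$ for which the first coordinate of $\hat a$ is a unit. For $x \in \OO$, we define $\theta(x) \in R$ by $\hat a = (1, \theta(x), 0)$.

\begin{proposition}\label{3.3}
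The set $\OO$ is a valuation ring of $K$ that contains $\frac12$, and $\theta \colon \OO \to R$ is a ring homomorphism. For each line $a$, we have that $[a] \in M_3(\OO)$ and $P_a = \theta([a])$.
\end{proposition}

\begin{proof}
We first record some consequences of Lemma~\ref{3.2}(3). If $x \in \OO$, $i \neq j$, and $a = e_i \pm x e_j$, then $\hat a = e_i \pm \theta(x) e_j$. In particular, $-x \in \OO$. If $x \neq 0$, then exchanging the first two coordinates takes the line $a = (1, x, 0)$ to the line $(1, x^{-1}, 0)$. Thus, $x^{-1} \in \OO$ if and only if the second coordinate of $\hat a$ is a unit. We conclude that
\begin{enumerate}
\item[(i)] for each nonzero $x \in K$, either $x \in \OO$ or $x^{-1} \in \OO$;
\item[(ii)] if $x \in \OO$ is nonzero and $\theta(x)$ is a unit, then $x^{-1} \in \OO$.
\end{enumerate}
The half-turns about $(1,0,0)$ and $(1,1,0)$ are signed permutation matrices, so by Theorem~\ref{2.5}(2), we have that $0, 1 \in \OO$, $\theta(0) = 0$, and $\theta(1) = 1$.

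Let $x, y, z \in \OO$. The line $a = (1, x, y)$ is orthogonal to $(-x, 1, 0)$ and $(-y, 0, 1)$. Hence, by Lemma~\ref{3.2}(2),
\begin{equation}\label{hat}
\hat a = (1, \theta(x), \theta(y)).
\end{equation}
Let $w = xz + y$, and let $\omega = \theta(x)\theta(z) + \theta(y)$. The line $b = (-w, z, 1)$ is orthogonal to $(0, 1, -z)$ and to $a$, so $\hat b = (-\omega, \theta(z), 1)$. The line $c = (1, 0, w)$ is orthogonal to $e_2$ and to $b$, so $\hat c = (1, 0, \omega)$. Exchanging the last two coordinates, we find that $w \in \OO$ and $\theta(w) = \omega$. Therefore, $\OO$ is a subring of $K$, and $\theta$ is a ring homomorphism. By (i), $\OO$ is a valuation ring, and by (ii), it contains $\frac12$.

Let $a$ be any line. Because $\OO$ is a valuation ring, $a$ is spanned by a vector $v \in \OO^3$ that has a coordinate equal to one. By equation~\eqref{hat} and Lemma~\ref{3.2}(3), $\hat a = \theta(v)$. By Lemma~\ref{3.2}(1), $\theta(v \cdot v)$ is a unit, so $v \cdot v$ is a unit of $\OO$ by (ii). Therefore, $[a] = (v \cdot v)^{-1} v v^{\mathsf T} \in M_3(\OO)$, and $\theta([a]) = P_a$.
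\end{proof}

\begin{theorem}\label{3.4}
The homomorphism $\sem{\,\cdot\,} \colon \Con \to M_3(K)$ is injective.
\end{theorem}

\begin{proof}
The ring $\Con$ is generated by $\frac12$ and the tests. Hence, for each maximal ideal of $\Lambda$, Proposition~\ref{3.3} implies that $\sem x \in M_3(\OO)$ and $\rho_R(x) = \theta(\sem x)$ for all $x \in \Con$. Assume that $\sem x = 0$. Then, the entries of $\rho(x)$ vanish in the localization of $\Lambda$ at every maximal ideal, so $\rho(x) = 0$. By Theorem~\ref{2.5}, $x = 0$.
\end{proof}

\section{Quaternions and measures}\label{S4}

This section proves Result~\ref{R5}. We identify $K^4$ with the algebra of Hamilton quaternions over $K$, and we identify $K^3$ with the pure quaternions. Multiplication by a quaternion $q$ scales the dot product by $q \cdot q$, and each nonzero quaternion is invertible. For $q \neq 0$, let $g_q \in G$ be the rotation $v \mapsto q v q^{-1}$.

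\begin{lemma}\label{4.1}
The map $q \mapsto g_q$ induces a bijection from the lines of $K^4$ to $G$. Under this bijection, the frames of $K^4$ are exactly the sets $\{g, g s_a, g s_b, g s_c\}$, where $g \in G$ and $a, b, c$ is a frame of $K^3$. Furthermore, there is a $K$-linear map $L \colon M_4(K) \to M_3(K)$ such that $L([q]) = g_q$ for all $q \neq 0$.
\end{lemma}

\begin{proof}
The map $q \mapsto g_q$ is a group homomorphism whose kernel consists of the nonzero scalars. It takes each nonzero pure quaternion to the half-turn about it, so it is surjective by Lemma~\ref{2.1}(3). Nonzero quaternions $q, q_1, q_2, q_3$ are pairwise orthogonal if and only if $1, q^{-1}q_1, q^{-1}q_2, q^{-1}q_3$ are, that is, if and only if the last three of these form a frame of $K^3$. This proves the second claim. Each entry of $(q \cdot q) g_q$ is a quadratic form in $q$, because $(q \cdot q) g_q v = q v \bar q$. Hence, each entry of $g_q$ is a linear function of $[q] = (q \cdot q)^{-1} q q^{\mathsf T}$.
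\end{proof}

\begin{theorem}\label{4.2}
Let $M$ be an abelian group in which doubling is bijective. Then, every measure $\mu \colon \Lat(K^4) \to M$ is linear.
\end{theorem}

\begin{proof}
Define $f \colon G \to M$ by $f(g_q) = \mu(q) - \frac14 \mu(K^4)$, and extend $f$ linearly to $\ZZ[\frac12][G]$. By Lemma~\ref{4.1}, $f(g\sigma) = 0$ for each $g \in G$ and each frame sum $\sigma$. Thus, $f$ induces an additive map $\Con \to M$.

Every subspace is an orthogonal sum of lines, so it is sufficient to consider a relation $\sum_k n_k [q_k] = 0$ among lines. Taking the trace, we find that $\sum_k n_k = 0$. Applying $L$, we find that $\sem{\sum_k n_k g_{q_k}} = 0$. By Theorem~\ref{3.4}, $\sum_k n_k g_{q_k} = 0$ in $\Con$. Therefore,
\begin{equation*}
\sum_k n_k \mu(q_k) = \sum_k n_k f(g_{q_k}) = 0. \qedhere
\end{equation*}
\end{proof}

\section{Rational scalars and sums of squares}\label{S5}

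This section proves Result~\ref{R1} for $n \geq 4$. The difficulty is that a plane in $\QQ^n$ need not lie in any isometric copy of $\QQ^4$. We say that a plane is \emph{admissible} if it does. A \emph{quadratic form} on a rational vector space here means a function $v \mapsto B(v,v)$, where $B$ is real-valued, symmetric, and $\QQ$-bilinear.

\begin{lemma}\label{5.1}
Let $n \geq 4$, let $U$ be a three-dimensional subspace of $\QQ^n$, and let $u \in U$ be nonzero. Then, infinitely many admissible planes in $U$ contain $u$.
\end{lemma}

\begin{proof}
Let $v \in U$ be a nonzero vector that is orthogonal to $u$, and assume that $(v \cdot v)/(u \cdot u)$ is a sum of three rational squares. Choose a quaternion $q$ and a pure quaternion $r$ such that $q \cdot q = u \cdot u$ and $r \cdot r = (v \cdot v)/(u \cdot u)$. Then, the pairs $u, v$ and $q, qr$ have the same Gram matrix. By Witt's theorem, an isometry of $\QQ^n$ takes $u$ and $v$ into $\QQ^4$, so they span an admissible plane.

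Now, let $u, v_1, v_2$ be an orthogonal basis of $U$, and let $v = v_1 + t v_2$ for $t \in \QQ$. Distinct values of $t$ yield distinct planes. We have that $-(v \cdot v)/(u \cdot u) = \alpha + \beta t^2$ for some nonzero rationals $\alpha$ and $\beta$. By the three-square theorem, it remains to find infinitely many $t$ for which this number is not a square in $\QQ_2$. The square classes of $\QQ_2^\times$ are open, and $\QQ$ is dense in $\QQ_2$. If $\alpha$ is not a square in $\QQ_2$, then we may take any $t$ that is $2$-adically small enough. If $\beta$ is not a square, then we may take any $t$ that is $2$-adically large enough. If $\alpha = \gamma^2$ and $\beta = \delta^2$, then we may take any $t$ that is close enough to $\gamma/\delta$, because $2\gamma^2$ is not a square.
\end{proof}

\begin{lemma}\label{5.2}
Let $n \geq 4$. If $F \colon \QQ^n \to \RR$ is a quadratic form on each admissible plane, then $F$ is a quadratic form.
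\end{lemma}

\begin{proof}
It is sufficient to show that $F$ is a quadratic form on each three-dimensional subspace $U$, because each instance of the bilinearity of $F(u+v) - F(u) - F(v)$ involves at most three vectors.

By Lemma~\ref{5.1}, $U$ contains two distinct admissible planes and a third that does not contain their intersection. Thus, $U$ has a basis $v_1, v_2, v_3$ whose three coordinate planes are admissible. There is a quadratic form $Q$ on $U$ that agrees with $F$ on these three planes: its diagonal coefficients are the numbers $F(v_i)$, and each plane determines one other coefficient.

Let $u \in U$ lie in none of the coordinate planes. By Lemma~\ref{5.1}, $u$ lies in an admissible plane $W \subseteq U$ that contains none of $v_1$, $v_2$, and $v_3$. The plane $W$ meets the coordinate planes in three distinct lines. The function $F - Q$ is a quadratic form on $W$ that vanishes on these three lines, so it vanishes on $W$. Therefore, $F(u) = Q(u)$.
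\end{proof}

\begin{theorem}\label{5.3}
Let $n \geq 4$, and let $\mu \colon \Lat(\QQ^n) \to \RR$ be a measure. Then, there is a unique real symmetric matrix $T$ such that $\mu(A) = \tr(T[A])$ for all $A$. Furthermore, $\mu$ is a state if and only if $T$ is positive semidefinite and $\tr T = 1$.
\end{theorem}

\begin{proof}
Let $F(v) = (v \cdot v)\, \mu(\QQ v)$. Let $W$ be a subspace that is isometric to $\QQ^4$. By Theorem~\ref{4.2}, the restriction of $\mu$ to the subspaces of $W$ extends to a homomorphism on the group that is generated by their projections. This homomorphism extends to a $\QQ$-linear map $\ell \colon M_n(\QQ) \to \RR$. For $v \in W$, we have that $F(v) = \ell(v v^{\mathsf T})$, so $F$ is a quadratic form on $W$.

By Lemma~\ref{5.2}, $F(v) = v \cdot Tv$ for a unique real symmetric matrix $T$. The equation $\mu(A) = \tr(T[A])$ thus holds for lines, and it follows for all subspaces by additivity. The last claim holds because $\QQ^n$ is dense in $\RR^n$.
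\end{proof}

\section{Real scalars and torsion}\label{S6}

This section proves Result~\ref{R2}. Throughout, $K = \RR$, and $I$ is the augmentation ideal of the group ring $\ZZ[G]$. We first remove the hypothesis on doubling from Theorem~\ref{4.2}.

All half-turns are now conjugate, and the product of two orthogonal half-turns is a half-turn. Hence, the abelianization of $G$ is trivial by Lemma~\ref{2.1}(3). That abelianization is isomorphic to $I/I^2$, so $I = I^2$.

\begin{lemma}\label{6.1}
Let $M$ be a $G$-module that is annihilated by $2$ and by every frame sum. Then, $IM = 0$.
\end{lemma}

\begin{proof}
Let $M_a = (1 + s_a) M$ for each line $a$. If $b \perp a$, then $(1 + s_b)(1 + s_a)$ is a frame sum, so $s_b$ fixes $M_a$ pointwise. By Lemma~\ref{2.1}(2), such half-turns generate the stabilizer of the line $a$. Thus, this stabilizer fixes $M_a$ pointwise.

Let $m \in M_a$, and let $g \in G$ be such that $ga \neq a$. Choose unit vectors $u \in a$ and $u' \in ga$, and let $c$ and $d$ be the orthogonal lines $u + u'$ and $u - u'$. Then, $s_c a = s_d a = ga$, and hence $s_c m = s_d m = gm$. It follows that $m + gm \in M_c \cap M_d$. The rotations about two orthogonal axes generate $G$, so $m + gm$ is fixed by $G$. This is also true if $ga = a$, because then $m + gm = 0$. Therefore, $I^2 M_a = 0$.

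The half-turns generate $G$, so $IM = \sum_a M_a$. We conclude that $IM = I^3 M = 0$.
\end{proof}

\begin{proposition}\label{6.2}
Every measure on $\Lat(\RR^4)$ with values in any abelian group is linear.
\end{proposition}

\begin{proof}
Let $J \subseteq I$ be the additive group that is generated by the differences $g \sigma - g' \sigma'$, where $g, g' \in G$ and $\sigma$ and $\sigma'$ are frame sums. It is a left ideal, so $N = I/J$ is a $G$-module. Each frame sum $\sigma$ annihilates $N$ because $\sigma(g - 1) = g(g^{-1} \sigma g) - \sigma \in J$. Hence $J$ annihilates $N$ too.

We claim that doubling is bijective in $N$. Applying Lemma~\ref{6.1} to $N/2N$, we find that $IN \subseteq 2N$. Since $I = I^2$, we have that $N = IN = 2N$. Let $\sigma$ be a frame sum. Then, $4 - \sigma \in I$, and since $N = 8N$, there exists $z \in I$ such that $4 - \sigma - 8z \in J$. It follows that $4y = 8zy$ for all $y \in N$. Every element of $N$ is of the form $4y$, so $x = z(2x)$ for all $x \in N$. This proves the claim.

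By Lemma~\ref{4.1}, there is a measure $\nu \colon \Lat(\RR^4) \to N$ such that $\nu(q) = (g_q - 1) + J$ for each line $q$. It is linear by Theorem~\ref{4.2}. Let $\mu \colon \Lat(\RR^4) \to M$ be any measure. The homomorphism $\ZZ[G] \to M$ that takes $g_q$ to $\mu(q)$ vanishes on $J$, so it induces a homomorphism $f \colon N \to M$. The line $e_1$ is spanned by the quaternion $1$, so $\mu(A) = f(\nu(A)) + (\tr [A])\, \mu(e_1)$ for all $A$. Therefore, $\mu$ is linear.
\end{proof}

For each subspace $W$ of $\RR^n$, let $S(W)$ be the space of traceless symmetric $n \times n$ matrices whose range is contained in $W$.

\begin{lemma}\label{6.3}
The group $S(W)$ is generated by the differences $[a] - [b]$, where $a$ and $b$ are lines in $W$. If $W$ is a plane, then these differences form a neighborhood of zero in $S(W)$.
\end{lemma}

\begin{proof}
If $W$ is a plane, then $S(W)$ is two-dimensional, and the matrices $[a] - \frac12 [W]$ form a circle in it. The differences of the points of a circle fill a disk about zero, which generates $S(W)$. In general, diagonalization shows that $S(W)$ is the sum of the spaces $S(W')$ over all planes $W' \subseteq W$.
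\end{proof}

\begin{theorem}\label{6.4}
Let $n \geq 4$. Every measure $\mu$ on $\Lat(\RR^n)$ with values in an abelian group $M$ is linear. The map $A \mapsto [A]$ identifies the universal group of $\Lat(\RR^n)$ with the group of real symmetric matrices with integer trace.
\end{theorem}

\begin{proof}
Let $W$ be a subspace of dimension at most four. It lies in an isometric copy of $\RR^4$. By Proposition~\ref{6.2} and Lemma~\ref{6.3}, there is a unique homomorphism $\ell_W \colon S(W) \to M$ such that $\ell_W([a] - [b]) = \mu(a) - \mu(b)$ for all lines $a$ and $b$ in $W$. By uniqueness, these homomorphisms are compatible with restriction. Thus, we may define
\begin{equation*}
B(u,v) = \ell_W\big(\tfrac12 (u v^{\mathsf T} + v u^{\mathsf T}) - (u \cdot v)[e_1]\big),
\end{equation*}
where $W$ is any such subspace that contains $u$, $v$, and $e_1$.

Any three vectors lie together with $e_1$ in such a subspace, so $B$ is additive in each argument. Furthermore, $B(tu, v) = B(u, tv)$ for all $t \in \RR$. By the universal property of $\RR^n \otimes_\RR \RR^n = M_n(\RR)$, there is a homomorphism $\ell \colon M_n(\RR) \to M$ such that $\ell(u v^{\mathsf T}) = B(u,v)$. For each unit vector $u$, we have that $\ell([u]) = \mu(u) - \mu(e_1)$. Hence, $\mu(A) = \ell([A]) + (\tr[A])\, \mu(e_1)$ for all $A$, and $\mu$ is linear.

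By Lemma~\ref{6.3}, the projections generate the group $S(\RR^n) \oplus \ZZ [e_1]$ of symmetric matrices with integer trace. We have shown that each measure factors through a homomorphism on this group, which is necessarily unique. This is the defining property of the universal group.
\end{proof}

\begin{corollary}\label{6.5}
Let $n \geq 4$, and let $\mu \colon \Lat(\RR^n) \to M$ be a measure.
\begin{enumerate}
\item If $M$ has no nonzero divisible subgroup, e.g., if $M$ is finitely generated, then $\mu(A) = (\dim A)\, \mu(e_1)$ for all $A$.
\item If $M = \RR$ and $\mu$ is bounded, then there is a real symmetric matrix $T$ such that $\mu(A) = \tr(T[A])$ for all $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{6.4}, $\mu(A) = \ell([A] - (\dim A)[e_1]) + (\dim A)\, \mu(e_1)$ for some homomorphism $\ell \colon S(\RR^n) \to M$. The image of $\ell$ is divisible, which proves claim (1). In the setting of claim (2), Lemma~\ref{6.3} shows that $\ell$ is bounded near zero in $S(W)$ for each plane $W$. Thus, $\ell$ is real-linear on each of these spaces and hence on their sum $S(\RR^n)$.
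\end{proof}

\appendix

\section{}\label{A}

This appendix completes the proof of Result~\ref{R1}. We use the following identity among projections in $\QQ^3$:
\begin{equation}\label{relation}
2[(1,1,0)] + 2[(1,0,1)] + 2[(0,1,1)] = 3[(1,1,1)] + [\QQ^3].
\end{equation}
Both sides have each diagonal entry equal to two and each other entry equal to one.

\begin{theorem}\label{A.1}
There is a state on $\Lat(\QQ^3)$ that is not linear.
\end{theorem}

\begin{proof}
Each line is spanned by a vector $(x,y,z)$ of coprime integers, which is unique up to sign. Define
\begin{equation*}
f(x,y,z) =
\begin{cases}
1 & \text{if $x$ is even and $yz \equiv 1 \pmod 4$,} \\
-1 & \text{if $x$ is even and $yz \equiv -1 \pmod 4$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation*}
We claim that the sum of $f$ over each frame is zero.

Say that such a vector $v$ is \emph{special} if exactly two of its coordinates are odd. If $v$ is special, then $v \cdot v \equiv 2 \pmod 4$. Otherwise, $v \cdot v$ is odd, and $f(v) = 0$. The product of the three numbers $v \cdot v$ over a frame is the square of a determinant, so the frame contains either no special vectors or exactly two.

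Let $(x,y,z)$ and $(x',y',z')$ be orthogonal special vectors. Their dot product is even, so their even coordinates are in the same position. If that is not the first position, then $f$ vanishes on both. If it is the first position, then $xx' \equiv 0$, and hence $yy' \equiv -zz' \pmod 4$. It follows that $(yz)(y'z') \equiv -1 \pmod 4$, so $f$ takes opposite values on the two vectors. This proves the claim.

Therefore, $\frac13(1 + f)$ extends to a state $\mu$. Its values on $(1,1,0)$, $(1,0,1)$, $(0,1,1)$, and $(1,1,1)$ are $\frac13$, $\frac13$, $\frac23$, and $\frac13$, respectively. Thus, $\mu$ assigns $\frac83$ to the left side of equation~\eqref{relation} and $2$ to the right side.
\end{proof}

Equation~\eqref{relation} also shows that Theorem~\ref{4.2} needs its hypothesis on doubling when $K = \QQ$. The discriminant of a subspace is a measure on $\Lat(\QQ^4)$ with values in $\QQ^\times/(\QQ^\times)^2$. It assigns the class of $1$ to the left side and the class of $3$ to the right side.

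\section{}\label{B}

This appendix proves Result~\ref{R3}. We identify the subspaces of $\CC^n$ with their Hermitian projections, and we define measures and linearity as in Definition~\ref{1.1}.

Choose algebraically independent real numbers $x$ and $y$ with $x^2 + y^2 < 1$. They belong to a transcendence basis of $\RR$, so there are derivations $\partial_1$ and $\partial_2$ of the field $\RR$ such that $\partial_1 x = \partial_2 y = 1$ and $\partial_1 y = \partial_2 x = 0$. We extend them to $\CC$ by $\partial_j i = 0$, and we apply them to matrices entrywise. They take Hermitian matrices to Hermitian matrices.

\begin{theorem}\label{B.1}
Let $n \geq 2$. The function
\begin{equation*}
\beta(P) = -i \tr\big(P\, (\partial_1 P\, \partial_2 P - \partial_2 P\, \partial_1 P)\big)
\end{equation*}
is a real-valued measure on the subspaces of $\CC^n$ that is not linear.
\end{theorem}

\begin{proof}
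The commutator of two Hermitian matrices is skew-Hermitian, so $\beta$ is real-valued. For projections $P$ and $Q$ with $PQ = 0$, let
\begin{equation*}
b(P,Q) = -i \tr\big(P (\partial_1 P) Q (\partial_2 P) - P (\partial_2 P) Q (\partial_1 P)\big).
\end{equation*}
Differentiating $PQ = QP = 0$, we find that $P(\partial_j P)Q = -P(\partial_j Q)Q$ and $Q(\partial_j P)P = -Q(\partial_j Q)P$. By the cyclicity of the trace,
\begin{equation*}
\tr\big(P(\partial_1 P)Q(\partial_2 P)\big) = \tr\big(Q(\partial_2 Q)P(\partial_1 Q)\big),
\end{equation*}
and likewise with the two derivations exchanged. Hence $b(P,Q) = -b(Q,P)$. The function $b$ is evidently additive in its second argument, so it is additive in both.

Differentiating $P^2 = P$, we find that $P(\partial_j P)P = 0$, so $\beta(P) = b(P, 1-P)$. If $PQ = 0$ and $E = 1 - P - Q$, then
\begin{equation*}
\beta(P) + \beta(Q) = b(P,Q) + b(P,E) + b(Q,P) + b(Q,E) = b(P+Q, E) = \beta(P+Q).
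\end{equation*}
Therefore, $\beta$ is a measure.

For each unit vector $r \in \RR^3$, let $P(r) = \frac12(1 + r_1 \sigma_1 + r_2 \sigma_2 + r_3 \sigma_3)$, where $\sigma_1$, $\sigma_2$, and $\sigma_3$ are the Pauli matrices. We regard $P(r)$ as a projection in $\CC^n$ via the first two coordinates. The commutation relations of the Pauli matrices imply that $\beta(P(r)) = \frac12 \det(r, \partial_1 r, \partial_2 r)$. Let $z = \sqrt{1 - x^2 - y^2}$, and let $w = \sqrt{1 - x^2}$. Then,
\begin{equation*}
P(x,y,z) + P(x,-y,-z) = P(x,w,0) + P(x,-w,0).
\end{equation*}
Since $\partial_1 z = -x/z$ and $\partial_2 z = -y/z$, the value of $\beta$ on each term on the left is $1/(2z)$. Its value on each term on the right is zero. Therefore, $\beta$ is not linear.
\end{proof}

\end{document}
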